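\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[nosort]{cite}
\usepackage{hyperref}

\newcommand{\eq}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}

\begin{document}

\vspace*{1.5cm}
\begin{center}
{\LARGE A counter-example to the tadpole conjecture\\[4pt] at large complex-structure\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

\begin{abstract}
\noindent
The refined tadpole conjecture of Bena, Bl\r{a}b\"ack, Gra\~na and L\"ust requires
$N_{\rm flux}>\frac23(h^{2,1}+1)$ for fluxes that stabilize a large number of
complex-structure moduli. Statistical estimates have indicated that this bound holds
by a wide margin at large complex-structure. We show that it fails in that regime.
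For the octic three-fold, with $h^{2,1}=149$, the bound reads $N_{\rm flux}>100$.
We give explicit integer fluxes with $N_{\rm flux}=24$ which make all
complex-structure moduli and the axio-dilaton massive. If only even flux quanta are
admitted, the same vacuum is obtained with $N_{\rm flux}=96$. The derivation is
analytic and includes instanton corrections of all degrees.
\end{abstract}

\clearpage
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Three-form fluxes can give masses to the complex-structure moduli and the axio-dilaton
of type IIB Calabi-Yau orientifolds \cite{GVW,GKP}. This is the first step of the KKLT
\cite{KKLT} and Large-Volume \cite{LVS} scenarios. However, the fluxes carry a D3-brane
charge, measured by the flux number $N_{\rm flux}$, and only a limited amount of it can
be cancelled. The refined tadpole conjecture \cite{Bena} asserts that stabilizing all of
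these moduli requires
\eq{
\label{conj}
N_{\rm flux}>2\alpha\,(h^{2,1}+1)\,,\hspace{30pt}\alpha=\tfrac13\,,
\hspace{40pt}\mbox{for}\quad h^{2,1}\gg1\,.
}

Much of the evidence for \eqref{conj} comes from the large complex-structure regime.
Using the data of \cite{Axiverse}, Plauschinn \cite{Plauschinn} estimated that for
generic fluxes $N_{\rm flux}$ grows there much faster than $h^{2,1}$. A scheme for
evading the bound was proposed in \cite{MPW}, but it was argued in \cite{Lust,GPH} that
control over the corrections forces a large flux number in that scheme too. Further
support was found in strict asymptotic limits \cite{Grana} and in an example with
$h^{2,1}=50$ \cite{Tsagkaris}. The closest approach to \eqref{conj} in this regime that
we know of is due to Coudarchet, Marchesano, Prieto and Urkiola \cite{CMPU}. For
$h^{2,1}=51$ they stabilize all moduli with $N_{\rm flux}=36$, just above the bound.
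They also note that odd flux quanta, which their orientifold does not allow, could
lead below it. Violations are known in other settings, namely for partial
stabilization on symmetric loci of four-folds \cite{LW} and for non-geometric
Landau-Ginzburg models \cite{LG1,LG2}.

In this note we show that \eqref{conj} is false at large complex-structure, for either
quantization condition. Our result is the following.
\begin{quote}
\textit{On the octic orientifold, which has $h^{2,1}=h^{2,1}_-=149$, the integer fluxes
\eqref{flux} have $N_{\rm flux}=24$. Their F-term equations, with all instanton
corrections to the periods included, have a solution at which
\begin{enumerate}
\item all $300$ real complex-structure and axio-dilaton moduli are massive,
\item every holomorphic curve of the mirror has volume larger than $0.9$,
\item the string coupling is smaller than $10^{-8}$.
\end{enumerate}
The doubled fluxes have the same vacuum and $N_{\rm flux}=96$. Both choices are
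compatible with tadpole cancellation, while \eqref{conj} demands $N_{\rm flux}>100$.}
\end{quote}

The pattern of fluxes we use is not new. It is the IIB2 scheme of \cite{MPW}, whose
mirror was studied in \cite{PTW,EMS}. In those works every saxion is fixed by balancing
a combination of flux quanta against the $\zeta(3)$-term of the prepotential. We
instead make $148$ of these $149$ combinations vanish. The corresponding saxions are then
fixed by a balance between the $\zeta(3)$-term and instantons, in analogy with the
blow-up K\"ahler moduli of \cite{LVS}, and this adds nothing to the flux number.
Instanton terms in the periods have been used for moduli stabilization before, for
instance in \cite{DKMM,CCMP}. What allows us to treat $148$ directions at once is that
the problem is convex. The note is organized as follows:
\begin{itemize}
\item In section~\ref{sec_setting} we fix our conventions. This material is standard.
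\item In section~\ref{sec_mirror} we describe the mirror of the octic and derive
bounds on its intersection form and on its instanton series.
\item In section~\ref{sec_vacuum} we specify the fluxes and prove the result.
\item In section~\ref{sec_disc} we discuss its scope.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Moduli stabilization for the octic orientifold}
\label{sec_setting}

\subsubsection*{Orientifold and tadpole condition}

Let $\mathcal X$ be the hypersurface $y^2=P_8(x_1,\ldots,x_4)$ in
$\mathbb P_{1,1,1,1,4}$, with $(h^{1,1},h^{2,1})=(1,149)$. We use the involution
$y\to-y$. The quotient is $\mathbb P^3$, so all three-forms are odd and all
complex-structure moduli survive the projection. There are no O3-planes, and a single
O7-plane wraps the octic surface $P_8=0$, which is spin and has Euler number $304$.
Placing four D7-branes and their images on it, without gauge flux, the D3-brane tadpole
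condition in the conventions of \cite{Plauschinn} reads
\eq{
\label{tadpole}
\frac{N_{\rm flux}}2+N_{\rm D3}=4\cdot\frac{304}{24}+\frac{304}{12}=76\,.
}

\subsubsection*{Prepotential}

At large complex-structure the moduli $z^i$ form a complexified K\"ahler class of the
mirror $\mathcal Y$. We write $J=\im z$ and $V=J^3/6$, where products of classes denote
intersection numbers on $\mathcal Y$. In an integral symplectic basis the periods are
$X^I=(1,z^i)$, $\mathcal F_i=\partial_i\mathcal F$ and
$\mathcal F_0=2\mathcal F-z^i\mathcal F_i$, with \cite{HKTY,CMS}
\eq{
\label{prepot}
&\mathcal F=-\frac16\,z^3+\frac12\,a_{ij}z^iz^j+\frac1{24}\,c_2\cdot z+\frac{i\epsilon}2
+\mathcal F_{\rm inst}\,,\\
&\mathcal F_{\rm inst}=-\frac{i}{8\pi^3}\sum_\beta N_\beta\,q^\beta\,,\hspace{40pt}
\epsilon=\frac{\zeta(3)\chi(\mathcal Y)}{8\pi^3}=1.43442\ldots
}
Here $q^\beta=e^{2\pi i\,z\cdot\beta}$, the $N_\beta$ are the genus-zero Gromov-Witten
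invariants, and $\chi(\mathcal Y)=296$. Integrality of the monodromy $z\to z+n$ means
that for every integral class $n$
\eq{
\label{amod}
a_{ij}n^j\equiv\tfrac12\,\kappa_{ijk}n^jn^k\mod\mathbb Z\,.
}
Omitting the no-scale K\"ahler sector, the K\"ahler potential is
\eq{
\label{kpot}
K=-\log[-i(\tau-\bar\tau)]-\log 8\mathcal V\,,\hspace{18pt}
\mathcal V=V-\frac\epsilon4+\frac12\bigl(J\cdot\re\partial\mathcal F_{\rm inst}
-\im\mathcal F_{\rm inst}\bigr)\,.
}

\subsubsection*{Fluxes}

In terms of the integer quanta of $F_3$ and $H_3$ we have
\eq{
W=(f^I-\tau h^I)\mathcal F_I-(f_I-\tau h_I)X^I\,,\hspace{30pt}
N_{\rm flux}=h^If_I-h_If^I\,.
}
Vacua solve $D_\tau W=D_iW=0$. The scalar potential is the squared norm of these
F-terms, so all moduli are massive precisely when the real Jacobian of the F-terms is
invertible. Odd quanta can require additional discrete data on an orientifold
\cite{FP}. Doubling all quanta avoids this issue, preserves the vacuum and multiplies
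$N_{\rm flux}$ by four.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Properties of the mirror octic}
\label{sec_mirror}

\subsection{Divisors and curves}

\subsubsection*{Triangulation}

The mirror $\mathcal Y$ is obtained from the Newton polytope of $\mathcal X$
\cite{Batyrev}. This is the simplex of exponents $m_a\geq0$ with
$m_1+\ldots+m_4+4m_5=8$, whose interior point is $(1,1,1,1,1)$. We call the vertex
$o=(0,0,0,0,2)$ the apex. There are six long edges and four short edges, the latter
ending at $o$. The two-faces contain $153$ lattice points $m$, each giving a divisor
$D_m$. We triangulate them as follows:
\begin{itemize}
\item The four \textit{big faces} have $m_5=0$. We cut them into unit triangles along the
lines $m_a\in\mathbb Z$.
\item The six \textit{side faces} contain $o$. Up to permutations their other points are
$b_j=(8-j,j,0,0,0)$ and $e_j=(4-j,j,0,0,1)$. We cut each of the four sectors
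$(o,b_{2j},b_{2j+2})$ into four triangles by joining the midpoints $e_j$, $e_{j+1}$,
$b_{2j+1}$ of its sides.
\end{itemize}
The function
\eq{
\label{L}
L_m=-\sum_{a<b\leq4}m_am_b\quad(m_5=0)\,,\hspace{25pt}
L_{e_j}=-1-2j(4-j)\,,\hspace{25pt}L_o=0
}
is strictly convex on each triangulated face. The triangulation therefore extends to a
regular star triangulation, and $\mathcal Y$ is smooth and projective. The intersection
numbers and the $N_\beta$ depend only on the two-faces, so they are invariant under the
group $S_4$ permuting $m_1,\ldots,m_4$.

\subsubsection*{Links}

A one-simplex $(mn)$ in a two-face will be called a \textit{link}. It gives a curve
$C_{mn}=D_mD_n$, and all other products of two distinct $D_m$ vanish. We distinguish
\textit{edge links}, which lie on an edge of the polytope, from \textit{inner links}.
The nef integral class
\eq{
H=\sum_mD_m=\sum_m m_aD_m\hspace{30pt}(a=1,\ldots,5)
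}
has $H^3=8$. Its degree is one on edge links and zero on inner links, and $H^2D_m=0$
unless $m$ is a vertex.

For $m$ interior to a face, $D_m$ is a toric surface. For $m$ interior to an edge it is
a ruled surface with a $\mathbb C^*$-action, whose fixed sections are the two edge links
and whose inner links make up three fibers. The apex gives a K3 surface with trivial
normal bundle, and the other vertices give copies of $\mathbb P^2$.

If the two triangles $(mnm')$ and $(mnn')$ at an inner link form a parallelogram, the
link is a $(-1,-1)$-curve $C$, and $v=\sum v_mD_m$ has degree
\eq{
\label{rhombus}
v\cdot C=v_{m'}+v_{n'}-v_m-v_n\,.
}
We call these \textit{flop curves}. There are $4\cdot84+24\cdot3=408$ of them, and their
$S_4$-orbits have size $12$ or $24$. The remaining inner links are $18$ of type
$(e_jb_{2j})$ and $18$ of type $(o\,e_j)$. They are homologous to sums of two and four
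flop curves, respectively. An effective class with $H\cdot\beta=0$ will be called
\textit{contracted}. Such a class is a sum of inner links. Since $L\cdot C=1$ for every
flop curve, it is a sum of exactly $L\cdot\beta$ flop curves.

\subsubsection*{Intersection numbers}

We call $v=\sum v_mD_m$ a \textit{blow-up class} if $v_m=0$ at the five vertices. These
classes span a $148$-dimensional space, and we decompose
\eq{
J=TH+\phi\,,\hspace{40pt}\phi\ \mbox{a blow-up class}.
}
Using $D_m^2=HD_m-\sum_nC_{mn}$, we obtain for any class $P$
\eq{
\label{laplace}
-Pv^2=\sum_{\rm links}(P\cdot C_{mn})(v_m-v_n)^2-\sum_m(PHD_m)\,v_m^2\,.
}
For blow-up classes this gives the semi-norm
\eq{
\norm v^2=-Hv^2=\sum_{\rm edge\ links}(v_m-v_n)^2\,.
}
The quantity $\delta_m=JHD_m$ is the second difference of $\phi$ along the edge if $m$ is
interior to an edge, and it vanishes if $m$ is interior to a face.

To compute degrees on an edge link $C$, let $\sum_a\lambda_am_a$ be the affine function
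that agrees with $\phi$ on the three triangles containing $C$. It represents the class
$(\sum_a\lambda_a)H$, and therefore
\eq{
\label{edge}
\phi\cdot C=\lambda_1+\ldots+\lambda_5\,.
}
For $L$ the degrees are $-22,-19,-17,-16$ from the end of a long edge to its middle, and
$-22,-19$ along a short edge towards $o$. Adding the contributions of edge links, edge
points and inner links in \eqref{laplace}, we find
\eq{
\label{Lnumbers}
\norm L^2=1016\,,\hspace{40pt}L^3=20828+13112-10620=23320\,.
}

\subsection{Estimates in the K\"ahler cone}

In this subsection $\phi$ is an $S_4$-invariant blow-up class with $\phi\cdot C\geq0$ on
all flop curves. It is thus convex on each face. With $g=-\phi_{b_1}$ and
$p=-\phi_{e_0}$ we have
\eq{
\label{gp}
12g^2+8p^2\leq\norm\phi^2\,.
}

\subsubsection*{Slopes and nef classes}

Along a long edge the slopes of $\phi$ lie in $[-g,g]$. By \eqref{rhombus} the slopes in
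neighboring rows of a face interlace, as is familiar from hives \cite{KT}. The same
bound therefore holds for all links of a big face and for the links $(e_je_{j+1})$. In
particular $0\leq-\phi_m\leq5g+p$.

On a side face let $\rho_j=\frac12\phi_{b_{2j}}-\phi_{e_j}\geq0$. With
$\delta=\delta_{b_{2j+1}}$, the three flop curves of a sector have degrees
\eq{
\label{sector}
\tfrac12\delta\pm(\rho_j-\rho_{j+1})\,,\hspace{40pt}\rho_j+\rho_{j+1}-\tfrac12\delta\,.
}
Since $\rho_0=p$ and $\delta_{b_1}+\delta_{b_3}\leq g$, it follows that
$\rho_j\leq p+g/2$.

Now consider \eqref{edge}. Convexity gives $\lambda_a\leq0$, because $\phi$ vanishes at
the vertices. On the long edge $m_3=m_4=m_5=0$ the slope bounds give
$\lambda_1+\lambda_2\geq-g$ and $\lambda_3,\lambda_4\geq-3g/2$, while
$\lambda_5=-\rho_j$ for some $j$. On a short edge the two degrees are
$3\phi_{b_1}+\phi_{e_0}$ and $3\phi_{e_1}-2\phi_{e_0}$, both at least $-3g-p$. With
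\eqref{gp} we conclude that on every edge link
\eq{
\label{edgebound}
0\leq-\phi\cdot C\leq\tfrac92\,g+p\leq1.35\,\norm\phi\,.
}

A divisor $\sum v_mD_m$ with $v_m\geq0$ and non-negative degree on all links is nef.
Indeed, a curve of negative degree would lie in some $D_m$. For $m\neq o$ the links
generate the cone of curves of $D_m$, and on $D_o$ the divisor restricts to an effective
combination of links. Hence
\eq{
\label{nef}
(5g+p)H+\phi\quad\mbox{is nef}\,,\hspace{40pt}5g+p\leq1.49\,\norm\phi\,.
}

\subsubsection*{Volume and intersection form}

On the edges we have $-\phi_m\leq\norm\phi/\sqrt3$ and
$\sum_m(-\phi_m)\delta_m=\norm\phi^2$. Setting $P=v=\phi$ in \eqref{laplace} and using
\eqref{edgebound} gives $\phi^3\leq2\norm\phi^3$. With $V_0=\frac43T^3$ this means
\eq{
\label{loss}
V_0-V=\tfrac12\,T\norm\phi^2-\tfrac16\,\phi^3\ \geq\ \tfrac12\,T\norm\phi^2-\tfrac13\norm\phi^3\,.
}

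Next, let $v$ be any blow-up class, not necessarily invariant. On a long edge $v_m^2$ is
at most twice the sum of the squared differences along that edge, and
$\sum\delta_m=2g$. On a short edge the corresponding numbers are $\frac12$ and $2p$.
Hence $\sum_m\delta_mv_m^2\leq1.16\norm\phi\,\norm v^2$. If $\norm\phi\leq0.235\,T$,
$T\geq228$ and $\phi\cdot C\geq0.9$ on flop curves, then \eqref{laplace} and
\eqref{edgebound} imply
\eq{
\label{form}
-Jv^2\geq0.9\,E(v)\,,\hspace{30pt}
E(v)=\sum_{\rm links}(v_m-v_n)^2\geq\frac1{5\cdot148}\sum_mv_m^2\,.
}
The last inequality holds because each point is at most five links from a vertex.

\subsubsection*{Divisor volumes}

Let $m$ be interior to an edge. Evaluating the intersection form on $D_m$ gives
\eq{
\tfrac12\,\phi^2D_m=\tfrac12\,\delta_m\,\phi\cdot(C_++C_-)+\tfrac12\sum t_1t_2
=\int d\xi\,\sum_a\lambda_a(\xi)\,.
}
Here $C_\pm$ are the two sections, and the sum in the middle runs over the reducible
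fibers, whose components have volumes $t_1,t_2$. In the integral, $\xi$ runs between the
two slopes of $\phi$ along the edge at $m$. The function $\sum\lambda_a(\xi)m_a$ is the
largest affine function with slope $\xi$ that touches $\phi$ at $m$ and lies below $\phi$
on the three adjacent faces. Again $\lambda_a\leq0$, so $\phi^2D_m\leq0$.

For $m$ interior to a face, $\frac12J^2D_m$ is the area of the polygon of supporting
slopes of $\phi$ at $m$. For a big face these polygons do not overlap and lie in a
hexagon of area $3g^2$. For $e_j$ the polygon lies in a rectangle of height $2\rho_j$,
and the widths add up to at most $2g$. Writing $\mathrm{vol}_m=\frac12J^2D_m$, we have
\eq{
\label{divvol}
\mathrm{vol}_m\leq T\delta_m\ \ \mbox{on edges}\,,\hspace{15pt}
\sum_{\rm big\ face}\mathrm{vol}_m\leq3g^2\,,\hspace{15pt}
\sum_{\rm side\ face}\mathrm{vol}_m\leq2g(2p+g)\,,
}
where the sums run over interior points.

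\subsection{Bounds on the instanton series}

We now establish that, with $r=0.09$ and $\sigma=10^{-170}$,
\eq{
\label{gw}
\sum_{H\cdot\beta=0}(L\cdot\beta)\,|N_\beta|\,r^{L\cdot\beta}\leq400\,,\hspace{30pt}
\sum_{H\cdot\beta>0}|N_\beta|\,r^{L\cdot\beta}\sigma^{H\cdot\beta}\leq400\,.
}

\subsubsection*{Mirror formula}

Identify a curve class with its degrees $\ell_m=D_m\cdot\ell$, and consider the
cohomology-valued series
\eq{
\label{gkz}
\varpi=\sum_\ell y^\ell\,\frac{\Gamma(1+H+H\cdot\ell)}{\Gamma(1+H)}
\prod_m\frac{\Gamma(1+D_m)}{\Gamma(1+D_m+\ell_m)}\,.
}
Let $\varpi_k$ be its component in $H^{2k}(\mathcal Y)$ and write
$\varpi_1/\varpi_0=\sum\gamma_mD_m$. Mirror symmetry for toric hypersurfaces
\cite{HKTY,Givental,CMS} states that, with the usual signs absorbed in $y$,
\eq{
\label{mirror}
q^\ell=y^\ell\,e^{\sum_m\ell_m\gamma_m}\,,\hspace{30pt}
\sum_\beta N_\beta\,q^\beta\,\beta=\frac{\varpi_2}{\varpi_0}
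-\frac12\Bigl(\sum_m\gamma_mD_m\Bigr)^2\,.
}
We estimate series in $q$ with the sub-multiplicative norm
$|\sum c_\beta q^\beta|_*=\sum|c_\beta|r^{L\cdot\beta}\sigma^{H\cdot\beta}$.

\subsubsection*{Organizing the terms}

Let $S$ be the set of points with $\ell_m<0$, and let $k$ be the sum of the positive
$\ell_m$. Each $m\in S$ produces a factor $D_m$ in \eqref{gkz}. Only terms for which $S$
is empty, a point or a link can therefore enter \eqref{mirror}. For these
$H\cdot\ell\geq0$, with equality only if $\ell$ is supported on the smallest face of the
polytope containing $S$.

For each $S$ we subtract an affine function from $L$, obtaining
$d_S(n)=L_n-\sum\lambda_an_a$ with $d_S=0$ on $S$. On the smallest face containing $S$ we
take the slope for which opposite neighbors of $S$ have equal values of $d_S$. From
\eqref{L} one reads off the following sums over that face.
\begin{center}
\renewcommand{\arraystretch}{1.2}
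\begin{tabular}{l|l|c}
$S$&$\sum_{n\notin S}r^{d_S(n)}$&bound on $\theta_S$\\\hline
point inside a big face&$6r+6r^3+6r^4+\ldots$&$0.62$\\
point inside a side face&$2r+4r^2+2r^5+\ldots$&$0.25$\\
point inside an edge&$2r+2r^4+\ldots$&$0.25$\\
flop link in a big face&$2r^{1/2}+4r^{3/2}+2r^2+4r^3+\ldots$&$0.82$\\
flop link in a side face&$2r^{1/2}+2r^{3/2}+r^3+\ldots$&$0.82$\\
other inner link&$2r+3r^2+\ldots$&$0.82$\\
edge link&$2r^2+2r^6+\ldots$&$0.02$
\end{tabular}
\end{center}
The middle column gives upper bounds, obtained by continuing the faces periodically. For
the coordinates that vanish on the face we set $\lambda_a=-27$, and for $S=\emptyset$ we
do so for all five. Since $L_n\geq-21$, this gives $d_S\geq6$ off the face. In all cases
$\sum\lambda_a\geq-135$. The last column bounds
$\theta_S=\frac98\sum_{n\notin S}r^{d_S(n)}$, where the sum now runs over all points.

Suppose that $|\gamma_m|_*\leq0.058$ for all $m$. Because $\sum|\ell_m|\leq2k$ and
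$e^{0.116}<\frac98$, we get
\eq{
\label{ybound}
|y^\ell|_*\leq\bigl(\sigma r^{-135}\bigr)^{H\cdot\ell}
\prod_{n\notin S}\Bigl(\tfrac98\,r^{d_S(n)}\Bigr)^{\ell_n}\,,\hspace{30pt}
\sigma r^{-135}<10^{-28}\,.
}
For fixed $S$ the positive entries determine $\ell$, so we can sum over them with the
multinomial theorem.

\subsubsection*{Summing the terms}

For $H\cdot\ell>0$ the coefficients in \eqref{gkz}, up to second order in the $D_m$, add
up to at most $(2k)^2\,k!/\prod\ell_n!$ at each order. There are fewer than $10^3$ sets
$S$, and $\theta_S\leq0.82$ for each. All of these terms together, paired with $L$ or $H$
where appropriate, contribute less than $10^{-15}$. This is absorbed in the roundings
below.

For $H\cdot\ell=0$ and $S=\{m\}$ the coefficient of $y^\ell$ is
\eq{
\label{point}
\pm\frac{(k-1)!}{\prod\ell_n!}\,D_m\Bigl(1-\mathsf h_{k-1}D_m
-\sum_{n\neq m}\mathsf h_{\ell_n}D_n+\ldots\Bigr)\,,
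}
where $\mathsf h_k$ are the harmonic numbers. Regard the positive entries as an ordered
list of $k$ points. The last point is fixed by the others, since their average is $m$,
and it has $d_S\geq1$. Thus
\eq{
|\gamma_m|_*\leq\tfrac98\,r\sum_{k\geq2}\frac{0.62^{\,k-1}}k+10^{-14}<0.058\,.
}
The assumed bound reproduces itself. Inverting the mirror map by iteration from
$\gamma_m=0$, we conclude that it holds.

We now pair the second equation in \eqref{mirror} with $L$. There are three
contributions.
\begin{itemize}
\item If $S$ is a link, the coefficient of $C_{mn}$ is at most $(k-2)!/\prod\ell_n!$. The
sum over $\ell$ is then at most $\sum_{k\geq2}\theta_S^k/(k(k-1))$, which is below $0.512$
for inner links and below $0.0003$ for edge links. The $L$-degrees of the inner links add
up to $516$, and the $56$ edge links have $|L\cdot C|\leq22$. The total is below $265$.
\item If $S$ is a point, we use $\mathsf h_{k-1}\leq k/2$ and
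$\sum\mathsf h_{\ell_n}\leq k$ in \eqref{point}. The sum is at most
$\frac98r\,\theta_S/(1-\theta_S)$ times $\frac12|LD_m^2|+\max_{n\neq m}|LD_mD_n|$. The
latter number is at most $4$, $9$ and $41$ for the $84$, $18$ and $46$ points inside big
faces, side faces and edges. The total is below $126$.
\item For the same three types of points, $\sum_n|LD_mD_n|$ is at most $12$, $20$ and
$84$. The term quadratic in $\gamma$ is thus at most $\frac12(0.058)^2\cdot5232<9$.
\end{itemize}
This proves the first inequality in \eqref{gw}. Pairing with $H$ instead only decreases
the intersection numbers that occur, which proves the second.

\subsubsection*{Dominance of the flop curves}

We also need an estimate for each flop curve separately. Let us write the contracted part
of the instanton series as a sum over collections $b=\sum b_CC$ of flop curves, with
$S_4$-invariant coefficients $\nu_b$ obtained by distributing each $N_\beta$ over
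decompositions of $\beta$. Let $|b|=\sum b_C$ and define
\eq{
S_d=\max_C\sum_{|b|=d}b_C\,|\nu_b|\,.
}
\begin{itemize}
\item For $d=1$ we have $\nu_C=1$.
\item For $d=2$ there are double covers, with $N=\frac18$, and pairs of flop curves in a
common triangle. Such a pair is a fiber of a ruling of some $D_m$ over $\mathbb P^1$, so
$N=-2$. Each of these rulings has at least two such fibers, and each flop curve meets at
most four others. Hence $S_2\leq4.25$.
\item A connected contracted curve with $d=3$ cannot move along an edge, because its
degree is odd. It lies in the toric Calabi-Yau defined by one face. The topological
vertex \cite{AKMV,IKP} gives $\pm1$ for each reduced tree of links, zero for $2C+C'$ and
$\frac1{27}$ for $3C$. A flop curve lies in at most $14$ trees of three flop curves, and
it occurs in at most five trees containing a link $(e_jb_{2j})$. Hence $S_3\leq20$.
\item For $d\geq4$ we use that each orbit has at least $12$ elements. Then \eqref{gw}
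gives $\sum_{d\geq4}S_d\,r^d\leq400/12$.
\end{itemize}
With $q_0=e^{-1.8\pi}<0.003501$ it follows that
\eq{
\label{eta}
\sum_{d\geq2}d\,S_d\,q_0^{d-1}&<0.030+0.001+0.088<0.12\,,\\
\sum_{d\geq2}d^2S_d\,q_0^{d-1}&<0.060+0.003+0.350<0.5\,.
}

Let $x_b=2\pi J\cdot b$, and suppose that all flop curves have volume at least $0.9$. For
any function $f(x)=(c_0+c_1x)e^{-x}$ with $c_0\geq c_1\geq0$, and any $b$ containing $C$,
we have $f(x_b)\leq|b|\,q_0^{|b|-1}f(x_C)$. Moreover
$(v\cdot b)^2\leq|b|\sum b_C(v\cdot C)^2$. From \eqref{eta} we therefore obtain
\eq{
\label{dom}
\sum_b\nu_bf(x_b)&=(1\pm0.12)\sum_Cf(x_C)\,,\\
\sum_b\nu_bf(x_b)\,\Lambda\cdot b&=(1\pm0.12)\sum_Cf(x_C)\,\Lambda\cdot C\,,\\
\sum_b\nu_bf(x_b)\,(v\cdot b)^2&=(1\pm0.5)\sum_Cf(x_C)\,(v\cdot C)^2\,.
}
Here $1\pm\eta$ denotes a number in $[1-\eta,1+\eta]$, the class $\Lambda$ is
non-negative on flop curves, and $v$ is arbitrary. The same bounds hold with $|\nu_b|$ in
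place of $\nu_b$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A vacuum with small flux number}
\label{sec_vacuum}

\subsection{Fluxes and minimum conditions}

\subsubsection*{Choice of fluxes}

Let $H^i$ be the components of $H$ in an integral basis. We choose
\eq{
\label{flux}
h_0=-1\,,\hspace{15pt}f^0=24\,,\hspace{15pt}f^i=5H^i\,,\hspace{15pt}
f_i=c_{2,i}+5a_{ij}H^j-\tfrac12\kappa_{ijk}H^jH^k\,,
}
and set all other quanta to zero. The $f_i$ are integers by \eqref{amod}, and
$N_{\rm flux}=24$. The superpotential is $W=W_F-\tau$. In terms of
$\hat z=z-\frac5{24}H=u+iJ$ we find, up to a real constant,
\eq{
\label{WF}
W_F=24\left[\frac16\,\hat z^3-\frac1{1152}\,H^2\hat z+i\epsilon
+2\mathcal F_{\rm inst}-\hat z\cdot\partial\mathcal F_{\rm inst}\right].
}
The linear term is small because $5^2-24=1$. It does not involve the blow-up moduli,
since $H^2v=0$ for every blow-up class $v$.

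\subsubsection*{A variational problem}

As in \cite{PTW}, the equation $D_\tau W=0$ has the non-degenerate solution
$\bar\tau=W_F$. Substituting it into the other F-terms gives
\eq{
D_iW=\partial_iW_F+2i\,(\partial_iK)\,\im W_F
=2i\,\mathcal V\,\partial_i\!\left(\frac{\im W_F}{\mathcal V}\right).
}
Define a real function $\Phi$ by $\im W_F=-24\,\mathcal V(1+\Phi)$. The vacua are the
critical points of $\Phi$, and all moduli are massive if and only if the critical point
is non-degenerate. From \eqref{kpot} and \eqref{WF} we obtain
\eq{
\label{Phi}
\mathcal V\,\Phi=A-\tfrac12Ju^2-\tfrac32\,\im\mathcal F_{\rm inst}
+\tfrac12J\cdot\re\partial\mathcal F_{\rm inst}+u\cdot\im\partial\mathcal F_{\rm inst}\,,
}
where $A=(T-108\epsilon)/144$ and $108\epsilon=154.917\ldots$

We first keep only the contracted classes and mark the resulting functions with a hat.
The other classes are restored at the end of section~\ref{sec_solution}. With
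$\vartheta_b=2\pi u\cdot b$ we have
\eq{
\label{Phihat}
\hat{\mathcal V}\,\hat\Phi&=A-\frac12Ju^2+\frac1{16\pi^3}\sum_b\nu_b\,e^{-x_b}
\bigl[(3+x_b)\cos\vartheta_b+2\vartheta_b\sin\vartheta_b\bigr]\,,\\
\hat{\mathcal V}&=V-\frac\epsilon4+\frac1{16\pi^3}\sum_b\nu_b\,e^{-x_b}(1+x_b)\cos\vartheta_b\,.
}
Both expressions are even in $u$, so the axion equations are solved by $u=0$. For a
constant $\mu$ let $G=\hat{\mathcal V}(\hat\Phi-\mu)$. At $u=0$ it reads
\eq{
\label{G}
G=A-\mu\Bigl(V-\frac\epsilon4\Bigr)+\frac1{16\pi^3}\sum_b\nu_b\,\psi(x_b)\,,\hspace{20pt}
\psi(x)=\bigl[3+x-\mu(1+x)\bigr]e^{-x}\,.
}
A critical point of $\hat\Phi$ with value $\mu$ is a point where $G=dG=0$, and there the
Hessians of $G$ and $\hat\Phi$ differ by the factor $\hat{\mathcal V}$. For
$0\leq\mu\leq1$ the estimates \eqref{dom} apply to $\psi$, $-\psi'$ and $\psi''$.

\subsection{Existence of the vacuum}
\label{sec_solution}

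\subsubsection*{Minimizing over the blow-up moduli}

Fix $228\leq T\leq235$. Let $\mathcal D_T$ be the set of invariant blow-up classes with
\eq{
\label{domain}
\phi\cdot C\geq0.9\quad\mbox{for all flop curves}\,,\hspace{40pt}\norm\phi\leq0.235\,T\,.
}
It is convex, and it is compact because $|\phi_m|\leq5g+p$. On $\mathcal D_T$ the class
$J-0.649\,TH$ is nef by \eqref{nef}, so $V>4\cdot10^6$. From \eqref{loss} and \eqref{dom}
we have $V-1\leq\hat{\mathcal V}\leq V\leq V_0$.

Let $\mu=\mu(T)$ be the minimum of $\hat\Phi$ on $\mathcal D_T$ at $u=0$. The instanton sum
in the first line of \eqref{Phihat} is positive, which gives $\mu\geq A/V_0$. For an upper
bound we insert $\phi=1.4L\in\mathcal D_T$. By \eqref{Lnumbers} we then have
$V_0-\hat{\mathcal V}<0.0137\,V_0$. The instanton term is at most
$1.12\cdot408\,(3+2.8\pi)e^{-2.8\pi}/16\pi^3<0.0033\,A$. Therefore
\eq{
\label{mu}
\mu_0\leq\mu\leq1.0175\,\mu_0\,,\hspace{40pt}
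\mu_0=\frac A{V_0}=\frac{T-108\epsilon}{192\,T^3}\,.
}
In particular $3.2\cdot10^{-8}<\mu<3.3\cdot10^{-8}$ and $\mu T^2<1.81\cdot10^{-3}$.

With this value of $\mu$, the function $G$ is non-negative on $\mathcal D_T$ and vanishes
exactly at the minima of $\hat\Phi$. For any blow-up class $v$, equations \eqref{form} and
\eqref{dom} give
\eq{
\label{convex}
\partial_v^2G=-\mu Jv^2+\frac1{4\pi}\sum_b\nu_b\,\psi''(x_b)(v\cdot b)^2\geq0.9\,\mu\,E(v)\,.
}
Thus $G$ is strictly convex. The minimum $\phi(T)$ is unique, and by compactness it
depends continuously on $T$.

\subsubsection*{The minimum is not on the boundary}

At the minimum $A/\hat{\mathcal V}\leq\mu$, so \eqref{mu} implies $V_0-V<0.0230\,T^3$. If
$\norm\phi=0.235\,T$, then \eqref{loss} would give $V_0-V>0.0232\,T^3$. The second
inequality in \eqref{domain} is therefore strict.

For the first inequality we use test directions. We claim that for each flop curve $C$
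there is an invariant blow-up class $\Lambda$ with the following properties:
\begin{enumerate}
\item It is non-negative on all flop curves, and its degrees on the orbit of $C$ add up
to at least $12$.
\item It satisfies $\norm\Lambda^2\leq38$, as well as $0\leq-\Lambda_m\leq5$ on big faces
and $0\leq-\Lambda_{e_j}\leq2$.
\end{enumerate}
To construct it, take $k=1,\ldots,7$ and define on the big faces
\eq{
\Lambda_m=\sum_{a=1}^4\max(m_a-k,0)-(8-k)\,.
}
This has degree one on the flop curves along the lines $m_a=k$, and degree zero on the
other flop curves of the big faces. The long edges contribute $12\min(k,8-k)$ to
$\norm\Lambda^2$. We extend $\Lambda$ to the side faces by choosing the $\rho_j$ in
\eqref{sector}.
\begin{itemize}
\item For even $k$ we take $\rho_j=0$. The orbits along these lines have size $24$, so we
can use $\Lambda/2$.
\item For odd $k$ we take $\rho_j\in\{0,\frac12\}$, changing value exactly across the
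sectors that contain $b_k$ and $b_{8-k}$. There are two such choices. They give degree
one to one or the other of the side-face flop curves ending at $b_k$.
\item For the remaining curves $(e_je_{j+1})$ we take instead $\Lambda=0$ on the big faces
and $\rho_j=\frac12$ for all $j$.
\end{itemize}
This proves the claim. Using \eqref{divvol}, the Cauchy-Schwarz inequality and
\eqref{gp}, we find
\eq{
-\partial_\Lambda V=-\sum_m\Lambda_m\mathrm{vol}_m
&\leq T\norm\Lambda\,\norm\phi+84g^2+48gp\\
&\leq\sqrt{38}\,T\norm\phi+7.8\,\norm\phi^2<1.88\,T^2\,.
}
Suppose now that $\phi\cdot C\leq0.901$ at the minimum. Then $-\psi'(x_C)>0.0266$, and
\eqref{dom} gives
\eq{
\partial_\Lambda G<1.88\,\mu T^2-\frac{0.88\cdot12\cdot0.0266}{8\pi^2}
<(3.41-3.55)\cdot10^{-3}<0\,.
}
A small step along $\Lambda$ stays in $\mathcal D_T$, so this contradicts minimality. All
flop curves thus have volume larger than $0.901$, and $\phi(T)$ is an interior point.
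The gradient of $G$ at an invariant point is invariant. It therefore vanishes in all $148$
blow-up directions.

\subsubsection*{The overall modulus}

The volumes of contracted curves do not depend on $T$, so
\eq{
144\,\partial_TG=1-3\left(1-\frac{108\epsilon}T\right)\frac\mu{\mu_0}
\left(1-\frac{\norm\phi^2}{8T^2}\right).
}
We evaluate this at $\phi(T)$ and $\mu(T)$. By \eqref{domain} and \eqref{mu} it is larger
than $0.02$ at $T=228$ and smaller than $-0.01$ at $T=235$. It vanishes somewhere in
between, and we have found a critical point of $\hat\Phi$.

\subsubsection*{Mass matrix}

The Hessian of $G$ at this point does not mix $u$ and $J$. In the saxion block it is
positive on blow-up classes by \eqref{convex}, while $\partial_T^2G=-8\mu T$. In the axion
block it equals $-8T$ along $H$. On a blow-up class $v$ it is
\eq{
-Jv^2-\frac1{4\pi}\sum_b\nu_b\bigl[x_b-1-\mu(1+x_b)\bigr]e^{-x_b}(v\cdot b)^2\geq0.88\,E(v)\,.
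}
To see this, bound the function of $x_b$ by $\psi''(x_b)$ and apply \eqref{dom}. Then use
$\psi''(x_C)<0.024$ and $\sum_C(v\cdot C)^2\leq6E(v)$, which follows from \eqref{rhombus}.

Each block is thus positive on the blow-up classes and negative on the complementary
direction $H$. Such a matrix is invertible whatever its off-diagonal entries are. Indeed,
pairing $v+wH$ with $v-wH$ cancels these entries, and shows that the smallest singular
value is at least the smaller of the two definiteness constants. As coordinates we use the
$298$ coefficients of $u$ and $J$ with respect to $H$ and the $148$ non-vertex divisors.
From \eqref{form}, \eqref{mu} and $\hat{\mathcal V}<1.8\cdot10^7$ we obtain the
operator-norm bound
\eq{
\label{inverse}
\bigl\lVert(\mathrm{Hess}\,\hat\Phi)^{-1}\bigr\rVert<10^{18}\,.
}

\subsubsection*{The remaining instantons}

Finally, we restore the classes with $H\cdot\beta>0$. The weights in \eqref{gw} are
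$e^{-2\pi J_0\cdot\beta}$ for $J_0=t_0L+T_0H$, where $t_0<0.39$ and $T_0<62.4$. Applying
\eqref{nef} to $\phi-t_0L$ shows that $J-J_0-85H$ is nef.

Let us complexify the $298$ coordinates and vary each by at most $10^{-2}$. By the
criterion stated before \eqref{nef}, the class $J-J_0-84H$ remains nef. The omitted part
of the instanton series is then bounded by $400\,e^{-2\pi\cdot84}<10^{-226}$. On this
polydisc the contracted series converge by \eqref{gw}, and $|\hat{\mathcal V}|>10^6$. Hence
\eq{
|\hat\Phi|<1\,,\hspace{50pt}|\Phi-\hat\Phi|<10^{-200}\,.
}
On the polydisc of half the radius, Cauchy's estimates bound the third derivative of
$\Phi$ by $10^{16}$. They bound the first and second derivatives of $\Phi-\hat\Phi$ by
$10^{-185}$. Together with \eqref{inverse}, the Newton-Kantorovich theorem yields a real
non-degenerate critical point of $\Phi$ within $10^{-160}$ of the one found above.

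At this point all contracted curves have volume larger than $0.9$, and all other curves
have volume larger than $140$. The dilaton is
\eq{
\label{dilaton}
\im\tau=24\,\mathcal V(1+\Phi)\,,\hspace{40pt}3.7\cdot10^8<\im\tau<4.2\cdot10^8\,.
}
The tadpole condition \eqref{tadpole} is satisfied with $N_{\rm D3}=64$, or with
$N_{\rm D3}=28$ for the doubled fluxes. This completes the proof of the result stated in
the introduction.

\subsection{Implications for the tadpole conjecture}

\subsubsection*{Comparison with the bound}

The conjecture \eqref{conj} requires the ratio $N_{\rm flux}/2(h^{2,1}+1)$ to exceed
$1/3$. For the fully-stabilized vacuum of \cite{CMPU} and for ours it takes the following
values.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
&$h^{2,1}$&even quanta&quanta divided by two\\\hline
vacuum of \cite{CMPU}&$51$&$36/104\simeq0.346$&$9/104\simeq0.087$\\
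this note&$149$&$96/300=0.32$&$24/300=0.08$
\end{tabular}
\end{center}
The last column applies only if odd quanta are admitted. Our violation of \eqref{conj}
does not depend on that assumption.

\subsubsection*{Summary and remarks}

\begin{itemize}
\item The vacuum is not on a singular locus. The mirror map and all periods are
holomorphic and single-valued near it, whereas the periods branch around the conifold
locus, whose closure contains every singular octic.

\item For $h^{2,1}=149$, curve volumes above $0.9$ and $f^0\neq0$, the estimate of
\cite{Plauschinn} gives $N_{\rm flux}\gtrsim10^8$. It is derived for generic fluxes and
for a dilaton that does not scale with $h^{2,1}$. The term responsible is
$V(f^0)^2/\im\tau$, and in \eqref{dilaton} the dilaton compensates the mirror volume.

\item The estimate of \cite{Lust} for the IIB2 scheme allows for a large dilaton. It
relies on the polynomial equations of motion, which for a generic direction need a
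non-zero linear term in \eqref{WF}. In our vacuum this term is absent in $148$ directions.
The argument of \cite{Grana} drops the polynomial and exponential corrections that fix
these directions, so it does not apply either.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion}
\label{sec_disc}

We have shown that all $149$ complex-structure moduli of the octic and the axio-dilaton
can be stabilized at large complex-structure, with a flux number below the bound of the
refined tadpole conjecture. The fluxes only have to make the mirror volume large, which
is achieved by the small linear term in \eqref{WF}. The blow-up moduli then settle at the
minimum of a convex function, in which instantons prevent the flop curves from shrinking.
We close with some comments on the scope of this result.
\begin{itemize}
\item Our example concerns the value of $\alpha$. It gives $\alpha<0.08$ for integer
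quanta and $\alpha<0.32$ for even quanta, and it does not exclude a linear bound with a
smaller coefficient. If Hodge numbers of Calabi-Yau three-folds are bounded, as announced
in \cite{Xu}, such a bound holds automatically and the content of the conjecture lies in
the coefficient.

\item We have worked with the tree-level flux superpotential, to which \eqref{conj}
refers. The K\"ahler modulus and the open-string moduli have not been stabilized. The
saxion masses arise from small corrections, so their interplay with K\"ahler-moduli
stabilization needs a separate analysis.

\item The fluxes \eqref{flux} are integral for any mirror pair and any integral class $H$,
always with $N_{\rm flux}=24$. An analogous vacuum for the degree-$18$ hypersurface in
$\mathbb P_{1,1,1,6,9}$, with $h^{2,1}=272$, would have a ratio of about $0.18$ for even
quanta. We have not been able to control the instanton series in that case, and we leave
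it open.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\clearpage
\begin{thebibliography}{99}
\small

\bibitem{GVW} S.~Gukov, C.~Vafa and E.~Witten, ``CFT's from Calabi-Yau four-folds,''
hep-th/9906070.

\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, ``Hierarchies from fluxes in
string compactifications,'' hep-th/0105097.

\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, ``de Sitter vacua in
string theory,'' hep-th/0301240.

\bibitem{LVS} V.~Balasubramanian, P.~Berglund, J.~P.~Conlon and F.~Quevedo, ``Systematics
of moduli stabilisation in Calabi-Yau flux compactifications,'' hep-th/0502058.

\bibitem{Bena} I.~Bena, J.~Bl\r{a}b\"ack, M.~Gra\~na and S.~L\"ust, ``The tadpole
problem,'' arXiv:2010.10519.

\bibitem{Axiverse} M.~Demirtas, C.~Long, L.~McAllister and M.~Stillman, ``The
Kreuzer-Skarke axiverse,'' arXiv:1808.01282.

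\bibitem{Plauschinn} E.~Plauschinn, ``The tadpole conjecture at large
complex-structure,'' arXiv:2109.00029.

\bibitem{MPW} F.~Marchesano, D.~Prieto and M.~Wiesner, ``F-theory flux vacua at large
complex structure,'' arXiv:2105.09326.

\bibitem{Lust} S.~L\"ust, ``Large complex structure flux vacua of IIB and the tadpole
conjecture,'' arXiv:2109.05033.

\bibitem{GPH} T.~W.~Grimm, E.~Plauschinn and D.~van de Heisteeg, ``Moduli stabilization
in asymptotic flux compactifications,'' arXiv:2110.05511.

\bibitem{Grana} M.~Gra\~na, T.~W.~Grimm, D.~van de Heisteeg, A.~Herraez and
E.~Plauschinn, ``The tadpole conjecture in asymptotic limits,'' arXiv:2204.05331.

\bibitem{Tsagkaris} K.~Tsagkaris and E.~Plauschinn, ``Moduli stabilization in type IIB
orientifolds at $h^{2,1}=50$,'' arXiv:2207.13721.

\bibitem{CMPU} T.~Coudarchet, F.~Marchesano, D.~Prieto and M.~A.~Urkiola, ``Symmetric
fluxes and small tadpoles,'' arXiv:2304.04789.

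\bibitem{LW} S.~L\"ust and M.~Wiesner, ``The tadpole conjecture in the interior of moduli
space,'' arXiv:2211.05128.

\bibitem{LG1} K.~Becker, N.~Brady, M.~Gra\~na, M.~Morros, A.~Sengupta and Q.~You,
``Tadpole conjecture in non-geometric backgrounds,'' arXiv:2407.16758.

\bibitem{LG2} M.~Rajaguru, A.~Sengupta and T.~Wrase, ``Fully stabilized Minkowski vacua
in the $2^6$ Landau-Ginzburg model,'' arXiv:2407.16756.

\bibitem{PTW} E.~Palti, G.~Tasinato and J.~Ward, ``WEAKLY-coupled IIA flux
compactifications,'' arXiv:0804.1248.

\bibitem{EMS} D.~Escobar, F.~Marchesano and W.~Staessens, ``Type IIA flux vacua and
$\alpha'$-corrections,'' arXiv:1812.08735.

\bibitem{DKMM} M.~Demirtas, M.~Kim, L.~McAllister and J.~Moritz, ``Vacua with small flux
superpotential,'' arXiv:1912.10047.

\bibitem{CCMP} A.~Chauhan, M.~Cicoli, A.~Maharana and P.~Piantadosi, ``Flux vacua near
the boundary of large complex structure,'' arXiv:2607.20777.

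\bibitem{HKTY} S.~Hosono, A.~Klemm, S.~Theisen and S.-T.~Yau, ``Mirror symmetry, mirror
map and applications to Calabi-Yau hypersurfaces,'' hep-th/9308122; ``Mirror symmetry,
mirror map and applications to complete intersection Calabi-Yau spaces,''
hep-th/9406055.

\bibitem{CMS} M.~Demirtas, M.~Kim, L.~McAllister, J.~Moritz and A.~Rios-Tascon,
``Computational mirror symmetry,'' arXiv:2303.00757.

\bibitem{FP} A.~R.~Frey and J.~Polchinski, ``$\mathcal N=3$ warped compactifications,''
hep-th/0201029.

\bibitem{Batyrev} V.~V.~Batyrev, ``Dual polyhedra and mirror symmetry for Calabi-Yau
hypersurfaces in toric varieties,'' alg-geom/9310003.

\bibitem{KT} A.~Knutson and T.~Tao, ``The honeycomb model of $GL_n(\mathbb C)$ tensor
products I: proof of the saturation conjecture,'' math/9807160.

\bibitem{Givental} A.~Givental, ``A mirror theorem for toric complete intersections,''
alg-geom/9701016.

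\bibitem{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no and C.~Vafa, ``The topological
vertex,'' hep-th/0305132.

\bibitem{IKP} A.~Iqbal and A.-K.~Kashani-Poor, ``The vertex on a strip,''
hep-th/0410174.

\bibitem{Xu} K.~Xu, ``Picard ranks and Hodge numbers of Calabi-Yau varieties,''
arXiv:2611.30618.

\end{thebibliography}

\end{document}
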